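\documentclass[pra,twocolumn,letterpaper]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dg}{^\dagger}
\newcommand{\Dt}{\Delta t}
\newcommand{\He}{\mathrm{He}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\bar{\mathcal{M}}}
\newcommand{\kket}[1]{|#1\rangle\!\rangle}
\newcommand{\bbra}[1]{\langle\!\langle #1|}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}\ }

\begin{document}

\title{Quantum Trajectories with Exact Average Evolution at Finite Time Step,\\ and Their Use in Quantum State Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simulation of quantum trajectories with time step $\Dt$ replaces continuous monitoring by a sequence of approximate measurement operators. Guevara and Wiseman reduced the cumulative errors in completeness, and in the agreement between unravellings, to order $T(\Dt)^2$ over a time $T$. Here we remove these errors altogether, along with the error in the master equation. For any finite-dimensional Lindblad equation and any $\Dt$ we construct one operator per outcome, polynomial in the binned current or indexed by the photon count, whose average is exactly the Lindblad evolution. For a qubit a cubic polynomial suffices. At all times, the mean-square error of the linear trajectory is at most twice that of the best estimate built from the same functions of the record, and the factor two cannot be lowered. This error grows at most linearly in $T$, and it can be made of any order in $\Dt$ by retaining more of the record. When only some channels are observed, the filtered state and the effect operator are exact for every unravelling of the others. The smoothed quantum state can then be computed from independent, unweighted samples, with a bias of the order of the square of the trajectory error.
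\end{abstract}
\maketitle

\section{Introduction}

The theory of quantum operations~\cite{Dav76,Kra83} assigns to each result of a measurement a completely positive map. Applied to the continuous monitoring of a bath, it gives the stochastic evolutions known as quantum trajectories~\cite{Car93,WM10,BG09}. Different detection schemes give different trajectories, or unravellings, and all of them average to the same master equation.

Trajectories are used to simulate open systems~\cite{DCM92}, to track states in the laboratory~\cite{Mur13}, and to define the smoothed quantum state~\cite{GW15}. The last application compares estimates that may differ only slightly, so it is sensitive to the errors caused by a finite time step $\Dt$.

These errors have been reduced in stages. Rouchon and Ralph~\cite{RR15} gave a positivity-preserving scheme. Guevara and Wiseman~\cite{GW20} gave jump and diffusive operators whose completeness, and whose mutual agreement on average, hold with cumulative error $O(T(\Dt)^2)$. Their average follows the master equation to first order. Completeness alone can be made exact by a normalisation~\cite{Jor16,Rou22}. Wonglakhon, Wiseman and Chantasri~\cite{WWC24} matched the master equation to second order, and Wu and Li~\cite{WL26} gave a weak second-order scheme. The $\Phi$-map of Ref.~\cite{WCW26} uses a second statistic of the current to lower the one-step error of a single trajectory from $(\Dt)^{3/2}$ to $(\Dt)^2$.

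A parallel line of work gives up purity. Guilmin, Rouchon and Tilloy~\cite{GRT25} found the exact mixed state conditioned on a binned current. Hutin and Tilloy~\cite{HT26} approximated it to any order by trace-preserving maps with several Kraus operators per outcome. Exact Kraus operators for the master equation can also be read off its Choi matrix~\cite{Hav03}, but their labels then bear no relation to a detector record. To our knowledge, no earlier general scheme has a single operator per outcome, follows the actual record, and has an exact average.

In this work we construct such a scheme. It is exact on average whenever the number of functions of the record that it uses is at least the Kraus rank of the evolution, a condition that is also necessary. Exactness costs at most a factor of two in the mean-square error of the whole trajectory. We bound that error without any factor exponential in $T$, and obtain trajectories of arbitrary order. We then extend the scheme to partial observation and to smoothing.

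Several ingredients come from elsewhere. The description of a binned current as one temporal mode of the output field, and the polynomial field states of Sec.~\ref{sec:size}, are used in Ref.~\cite{HT26}. Our correction is a symmetric orthonormalisation~\cite{Low50}, and the estimate behind its factor of two resembles that for approximate channel reversal~\cite{BK02}. The same factor is known classically as the price of making an estimator reproduce the distribution of a signal~\cite{BM18,FMM21}.

Sections~\ref{sec:oqs} and~\ref{sec:qt} fix the formalism. Section~\ref{sec:exact} gives the exact operators and their error bounds. Section~\ref{sec:two} treats two simultaneous monitoring processes and two qubit examples, and Sec.~\ref{sec:qss} treats smoothing. All results are analytical.

\section{Open Quantum Systems}\label{sec:oqs}

We consider a system of finite dimension $d$ with finitely many output channels $c_j$. Its master equation is
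\begin{equation}
\dot\rho=\cL\rho=G\rho+\rho G\dg+\sum_j c_j\rho c_j\dg ,
\end{equation}
where $G=-iH-\frac12\sum_jc_j\dg c_j$. The adjoint generator is $\cL\dg X=G\dg X+XG+\sum_jc_j\dg Xc_j$. We write $\|\cdot\|$ for vector and operator norms, $\|\cdot\|_1$ for the trace norm, and $\kappa=\|\sum_jc_j\dg c_j\|$.

\subsection{Measurement operators and positivity}

Let $\kket{X}$ be the column of the $d^2$ entries of $X$. For random operators $X$ and $Y$, the map $\rho\mapsto\E[X\rho Y\dg]$ is determined by its Choi matrix $\E\kket{X}\bbra{Y}$. The map is completely positive exactly when this matrix is positive semidefinite~\cite{Cho75}.

We write $\mathcal A\succeq\mathcal B$ when $\mathcal A-\mathcal B$ is completely positive. Expanding $[\mathcal B+(\mathcal A-\mathcal B)]^n$ shows that
\begin{equation}\label{eq:order}
\mathcal A\succeq\mathcal B\succeq0\ \Longrightarrow\ \Tr[\mathcal A^n\rho]\ge\Tr[\mathcal B^n\rho]
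\end{equation}
for every state $\rho$, which may include an ancilla.

\section{Quantum Trajectories Formalism}\label{sec:qt}

We use linear trajectories~\cite{WM10,BG09}. Unless stated otherwise, $\E$ is the expectation under the ostensible distribution. Under it the integrated homodyne currents $Y_j$ are independent Wiener processes, and the photon counts are independent Poisson processes of rate $\lambda$. Local oscillator phases are absorbed into the $c_j$, and inefficient or heterodyne detection is covered by splitting a channel.

Let $M$ be the exact measurement operator for the complete record in a bin $[0,\Dt]$. It obeys $\E[M\rho M\dg]=e^{\Dt\cL}\rho$. The operators $M_k$ of different bins are ostensibly independent. At time $T=n\Dt$ the unnormalised state is
\begin{equation}
\tilde\psi_n=M_n\cdots M_1\psi_0 ,
\end{equation}
and $\|\tilde\psi_n\|^2$ is the density of the actual distribution relative to the ostensible one. We write $\psi_n$ for the normalised state.

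All unravellings describe the same output field. The amplitude for emissions into channels $j_1,\dots,j_m$ at times $t_1<\dots<t_m$ is
\begin{equation}\label{eq:F}
F=e^{G(\Dt-t_m)}c_{j_m}\cdots e^{G(t_2-t_1)}c_{j_1}e^{Gt_1}.
\end{equation}
Each unravelling identifies the Fock space of the field unitarily with the square-integrable functions of the record, and carries $F$ to $M$~\cite{Par92}. We recall how for one channel. For several channels one takes tensor products.

\subsection{Quantum Jumps}

Here $M=e^{\lambda\Dt/2}\lambda^{-m/2}F$, evaluated at the $m$ detection times. The identification is division by the square root of the Poisson density.

Call the temporal mode that is constant over the bin the flat mode. Its number states become functions of the total count $N$,
\begin{equation}\label{eq:gN}
g_m=\delta_{mN}/\sqrt{\wp_m},\qquad \wp_m=e^{-\lambda\Dt}(\lambda\Dt)^m/m! .
\end{equation}

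\subsection{Quantum Diffusive Trajectories}

Here $M=M(\Dt,0)$, where $M(s,s)=1$ and
\begin{equation}\label{eq:sse}
\dd M(t,s)=\Big(G\,\dd t+\sum_jc_j\,\dd Y_j\Big)M(t,s).
\end{equation}
Iterating this equation expresses $M$ as a sum of iterated It\^o integrals with kernels $F$. The number states of the flat mode become Hermite polynomials in the binned current $I=Y(\Dt)/\sqrt{\Dt}$,
\begin{equation}\label{eq:gI}
g_m=\He_m(I)/\sqrt{m!}.
\end{equation}

In both unravellings the component of $M$ along $g_m$ is the integral of $F$ against $\sqrt{m!/(\Dt)^m}$. By the Dyson series it equals
\begin{equation}\label{eq:Km}
K_m=\sqrt{m!}\,[z^m]\exp\big(\Dt\,G+z\sqrt{\Dt}\,c\big),
\end{equation}
where $[z^m]$ extracts a Taylor coefficient.

\section{Exact Completely Positive Quantum Trajectories}\label{sec:exact}

\subsection{Construction}\label{sec:con}

Choose orthonormal functions $g_0,\dots,g_{Q-1}$ of the record in one bin. They specify what the scheme may use. The projection of $M$ onto them is
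\begin{equation}
\bar M=\sum_\alpha g_\alpha K_\alpha,\qquad K_\alpha=\E[g_\alpha^*M].
\end{equation}
Put $\cM\rho=\E[\bar M\rho\bar M\dg]$ and $\bar\psi_n=\bar M_n\cdots\bar M_1\psi_0$.

Because the bins are independent, $\bar\psi_n$ is the orthogonal projection of $\tilde\psi_n$ onto the vector-valued combinations $\varphi$ of products $g_{\alpha_1}\cdots g_{\alpha_n}$, with one factor from each bin. Hence, with $\rho_0=\psi_0\psi_0\dg$,
\begin{equation}\label{eq:delta}
\delta_n\equiv\min_\varphi\E\|\tilde\psi_n-\varphi\|^2=1-\Tr[\cM^n\rho_0].
\end{equation}
No estimate built from these functions, Markovian or not, has a smaller error than $\delta_n$. The optimal operator $\bar M$, however, is incomplete and does not reproduce the master equation.

To correct it, let $C=\E\kket{M}\bbra{M}$ be the Choi matrix of $e^{\Dt\cL}$, and let $r\le d^2$ be its rank. Let $B$ be the $d^2\times Q$ matrix with columns $\kket{K_\alpha}$. Since $M-\bar M$ is orthogonal to every $g_\alpha$,
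\begin{equation}\label{eq:bessel}
C-BB\dg=\E\kket{M-\bar M}\bbra{M-\bar M}\ge0 .
\end{equation}
Factorise $C=RR\dg$, with $R$ of size $d^2\times r$. By Eq.~\eqref{eq:bessel} the columns of $B$ lie in the range of $R$, so $B=RZ$ for a unique $Z$, and $ZZ\dg\le1$.

Suppose $Q\ge r$ and take a singular value decomposition $Z=U\Sigma V\dg$. Here $U$ is an $r\times r$ unitary, $V\dg V=1$ and $0\le\Sigma\le1$. We replace every singular value by one:
\begin{equation}\label{eq:Mprime}
B'=RUV\dg,\qquad M'=\sum_\alpha g_\alpha K'_\alpha ,
\end{equation}
where $\kket{K'_\alpha}$ are the columns of $B'$. Let $\tilde\psi'_n=M'_n\cdots M'_1\psi_0$.

\result{1}\emph{A combination $M'$ of the $g_\alpha$ with operator coefficients can satisfy
\begin{equation}\label{eq:exact}
\E[M'\rho M'^\dagger]=e^{\Dt\cL}\rho\quad\text{for all }\rho
\end{equation}
if and only if $Q\ge r$. In that case Eq.~\eqref{eq:Mprime} gives one. For every $\Dt$, every $n$ and every $\psi_0$, possibly entangled with an ancilla, it obeys
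\begin{equation}\label{eq:two}
\E\|\tilde\psi_n-\tilde\psi'_n\|^2\le2\delta_n .
\end{equation}}

Any combination has a Choi matrix of the form $B'B'^\dagger$, of rank at most $Q$, which proves necessity. For Eq.~\eqref{eq:Mprime} we have $B'B'^\dagger=RR\dg=C$, which is Eq.~\eqref{eq:exact}. Taking the trace gives the completeness relation $\E[M'^\dagger M']=1$, with no remainder.

For the error, consider the cross map $\mathcal T\rho=\E[M\rho M'^\dagger]$. Its Choi matrix is
\begin{equation}\label{eq:cross}
BB'^\dagger=RU\Sigma U\dg R\dg\ \ge\ RU\Sigma^2U\dg R\dg=BB\dg .
\end{equation}
Thus $\mathcal T\succeq\cM\succeq0$. Both trajectories have unit mean-square norm, and independence gives $\E\langle\tilde\psi'_n|\tilde\psi_n\rangle=\Tr[\mathcal T^n\rho_0]$. By Eq.~\eqref{eq:order},
\begin{align}
\E\|\tilde\psi_n-\tilde\psi'_n\|^2&=2-2\Tr[\mathcal T^n\rho_0]\nonumber\\
&\le2-2\Tr[\cM^n\rho_0]=2\delta_n .
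\end{align}
This proves Result 1. The complete positivity of the cross map is what prevents the corrections in successive bins from adding coherently.

The bound also controls normalised states. The quantity $\|\tilde\psi_n\|^2(1-|\langle\psi'_n|\psi_n\rangle|^2)$ is the squared distance from $\tilde\psi_n$ to the complex line through $\psi'_n$, and $\tilde\psi'_n$ lies on that line. Therefore, under the actual distribution,
\begin{equation}\label{eq:fid}
\E_{\rm act}\big[1-|\langle\psi'_n|\psi_n\rangle|^2\big]\le2\delta_n .
\end{equation}
By the Cauchy--Schwarz inequality, the record distributions with densities $\|\tilde\psi_n\|^2$ and $\|\tilde\psi'_n\|^2$ are within total variation distance $\sqrt{2\delta_n}$.

\subsection{Jump and diffusive operators}

For one channel, take the first $Q\ge d^2$ number states of the flat mode. The inputs to Eq.~\eqref{eq:Mprime} are $e^{\Dt\cL}$ and the matrices~\eqref{eq:Km}, neither of which depends on the unravelling. One set of matrices $K'_m$ therefore serves for both:
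\begin{align}
M'_{\rm jump}(N)&=K'_N/\sqrt{\wp_N},\\
M'_{\rm diff}(I)&=\sum_{m<Q}\frac{\He_m(I)}{\sqrt{m!}}\,K'_m ,
\end{align}
with $K'_N=0$ for $N\ge Q$.

The actual probability of the count $N$ is $\|K'_N\psi\|^2$. The actual density of $I$ is a Gaussian times the polynomial $\|M'_{\rm diff}(I)\psi\|^2$. It is exactly normalised and has a closed-form distribution function, so the Gaussian approximation of Ref.~\cite{GW20} is not needed.

\subsection{Size of the error}\label{sec:size}

It remains to bound $\delta_n$. For any operator $X$ define
\begin{align}
\mu_X&=\|\cL\dg X\|,\qquad \nu_X^2=\Big\|\sum_j[X,c_j]\dg[X,c_j]\Big\|,\nonumber\\
w(X)&=\mu_X\Dt+\nu_X\sqrt{2\Dt},
\end{align}
and let $\tau_n=n(\kappa\Dt)^q/q!$ for an integer $q\ge1$. Adding functions to the list $g_\alpha$ can only lower $\delta_n$, so each list below may be padded until $Q\ge d^2$.

\result{2}\emph{(a) If the $g_\alpha$ span the states of the flat modes with fewer than $q$ photons in total, then
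\begin{equation}\label{eq:ra}
\delta_n\le\frac{T}{12}\sum_jw(c_j)^2+\tau_n .
\end{equation}
(b) Suppose the $c_j$ commute with one another. If the modes linear in time are retained as well, then
\begin{equation}\label{eq:rb}
\delta_n\le\frac{T(\Dt)^2}{12\pi^2}\sum_jw(\cL\dg c_j)^2+\tau_n .
\end{equation}
(c) For any channels and any integer $p\ge1$, there is a finite list of functions, independent of $H$ and the $c_j$, for which $\delta_n=O(T(\Dt)^p)$ uniformly in $T$.}

\medskip
For commuting channels, in particular for a single one, (a) gives $O(T(\Dt)^2)$ when $q\ge3$, and (b) gives $O(T(\Dt)^3)$ when $q\ge4$.

To prove these bounds, let $\epsilon^2$ be the maximum of $\E\|(M-\bar M)\psi\|^2$ over unit vectors $\psi$. Each application of $\cM$ removes at most a fraction $\epsilon^2$ of the trace, so $\delta_n\le n\epsilon^2$.

Now $\E\|(M-\bar M)\psi\|^2$ is the probability that the emitted field lies outside the span of the $g_\alpha$. In cases (a) and (b) it is at most the mean number of photons in the discarded modes, plus the probability of $q$ or more photons. The latter is at most the mean of $\binom mq$, where $m$ is the photon number. With $\mathcal J\rho=\sum_jc_j\rho c_j\dg$, that mean is
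\begin{equation}\label{eq:tail}
\int\Tr\big[\mathcal Je^{(t_q-t_{q-1})\cL}\cdots\mathcal Je^{t_1\cL}\rho\big]\le\frac{(\kappa\Dt)^q}{q!},
\end{equation}
where the integral runs over ordered times in the bin. This accounts for $\tau_n$.

Photon numbers do not depend on the unravelling, so we compute them using Eq.~\eqref{eq:sse}. Put
\begin{equation}
\xi_X(t)=M(\Dt,t)\,X\,M(t,0)\,\psi .
\end{equation}
By Eq.~\eqref{eq:F}, annihilating a photon of channel $j$ at time $t$ leaves the vector $\xi_{c_j}(t)$. The mean number of discarded photons in that channel is therefore $\int\E\|\xi_{c_j}-P\xi_{c_j}\|^2\dd t$, where $P$ projects functions of $t$ onto the retained modes.

For $t>s$ let $\Lambda=[X,M(t,s)]$ and $\phi=M(s,0)\psi$. Then $\xi_X(t)-\xi_X(s)=M(\Dt,t)\Lambda\phi$, whose mean-square norm is $y(t)=\E\|\Lambda\phi\|^2$. From Eq.~\eqref{eq:sse},
\begin{align}\label{eq:Lam}
\dd\Lambda={}&\Big(G\,\dd t+\sum_jc_j\,\dd Y_j\Big)\Lambda\nonumber\\
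&+\Big([X,G]\,\dd t+\sum_j[X,c_j]\,\dd Y_j\Big)M(t,s).
\end{align}
We apply It\^o's rule to $y$. The terms quadratic in $\Lambda$ cancel because $G+G\dg+\sum_jc_j\dg c_j=0$. The cross terms combine through the identity $\cL\dg X=[X,G]+\sum_jc_j\dg[X,c_j]$. This leaves
\begin{align}
\dot y={}&2\,{\rm Re}\,\E\langle\Lambda\phi|(\cL\dg X)M(t,s)\phi\rangle\nonumber\\
&+\sum_j\E\|[X,c_j]M(t,s)\phi\|^2\le2\mu_X\sqrt y+\nu_X^2 .
\end{align}
For $s\le t'\le t$ it follows that $y(t')\le f(t')$, where $f(t')=\nu_X^2(t-s)+2\mu_X\int_s^{t'}\sqrt y$. Since $\dot f\le2\mu_X\sqrt f$, we get
\begin{equation}
\sqrt{y(t)}\le\mu_X(t-s)+\nu_X\sqrt{t-s}.
\end{equation}

Let $\bar\xi_X$ be the time average of $\xi_X$ over the bin. Over the square $[0,\Dt]^2$, the integrals of $|t-s|^2$ and $|t-s|$ are $(\Dt)^4/6$ and $(\Dt)^3/3$. Minkowski's inequality then gives
\begin{align}\label{eq:var}
\int\E\|\xi_X-\bar\xi_X\|^2\dd t&=\frac{1}{2\Dt}\iint\E\|\xi_X(t)-\xi_X(s)\|^2\nonumber\\
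&\le\frac{\Dt}{12}\,w(X)^2 .
\end{align}
Taking $X=c_j$ and summing over $j$ proves (a).

For commuting channels and $X=c_j$, the only forcing in Eq.~\eqref{eq:Lam} is $[c_j,G]M\,\dd t$, and $[c_j,G]=\cL\dg c_j$. Variation of constants gives $\dot\xi_{c_j}=\xi_{\cL\dg c_j}$. The Poincar\'e inequality on the bin, applied to $\xi_{c_j}(t)-t\,\bar\xi_{\cL\dg c_j}$, bounds the squared distance of $\xi_{c_j}$ from the affine functions of $t$. The bound is $(\Dt/\pi)^2$ times the left side of Eq.~\eqref{eq:var} with $X=\cL\dg c_j$, which proves (b).

For (c), retain the field states with $m\le p$ photons whose wavefunctions, for each sequence of channels, are polynomials in the ordered times of degree at most $h=\lfloor(p-m)/2\rfloor$. The amplitude $F$ differs from its Taylor polynomial of degree $h$ by $O((\Dt)^{h+1})$, on a region of volume $(\Dt)^m/m!$. The $m$-photon sector thus contributes $O((\Dt)^{m+2h+2})$ to $\epsilon^2$, and $m+2h+2\ge p+1$. The sectors with $m>p$ contribute $O((\Dt)^{p+1})$ by Eq.~\eqref{eq:tail}. This completes the proof of Result 2.

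For homodyne detection, case (b) uses the two statistics of the $\Phi$-map~\cite{WCW26}. It attains the same one-step error $(\Dt)^2$, now with an exact average. The functions in (c) are the iterated integrals of the It\^o--Taylor expansion~\cite{KP92}, and $p=4$ already gives the one-step error $(\Dt)^{5/2}$. They are nonlinear in the current, so this is consistent with the limitation on linear statistics noted in Ref.~\cite{HT26}. They can be evaluated on a finely sampled record, but we give no method for generating them directly.

\section{Two Simultaneous Monitoring Processes}\label{sec:two}

Now suppose that an observer, Alice, keeps the binned currents or counts $o$ from some of the channels, while Bob monitors the rest. Let $u$ denote statistics of the record that Alice does not have. We require $u$ to be ostensibly independent of $o$, and take orthonormal functions $g_\alpha(u)$. Define
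\begin{equation}
\cK_o\rho=\E[M\rho M\dg|o],\qquad K_\alpha(o)=\E[g_\alpha^*M|o].
\end{equation}
Here $\cK_o$ is the exact map of Ref.~\cite{GRT25}. It does not depend on Bob's unravelling, since averaging over his record is a partial trace over his part of the field.

Both objects are explicit. Suppose Alice homodynes a channel $b$, and the $g_m$ are flat-mode number states of Bob's channel $c$. Let $x$ be a standard normal variable and $\omega=\sqrt{\Dt}\,(o+ix)$. Then
\begin{align}
\cK_o&=\E_x\exp\big[\Dt\,\cL+\omega\,(b\bullet+\bullet\,b\dg)\big],\\
K_m(o)&=\sqrt{m!}\,[z^m]\E_x\exp\big[\Dt\,G+\omega b+z\sqrt{\Dt}\,c\big].
\end{align}
The first formula is that of Ref.~\cite{GRT25}. The second follows from the two-channel form of Eq.~\eqref{eq:Km} and the identity $\He_m(o)=\E_x(o+ix)^m$.

Let $C(o)$ be the Choi matrix of $\cK_o$, let $B(o)$ have columns $\kket{K_\alpha(o)}$, and put $\bar M=\sum_\alpha g_\alpha(u)K_\alpha(o)$. Equation~\eqref{eq:bessel} holds conditionally on $o$. Equation~\eqref{eq:delta} also holds, with the coefficients of $\varphi$ now arbitrary functions of Alice's results.

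There are two ways to complete $\bar M$. If $Q\ge d^2$, applying Eq.~\eqref{eq:Mprime} for each $o$ gives an operator $M'(o,u)$. The matrix decompositions can be chosen measurably in $o$~\cite{Azo74}. Alternatively, in a simulation we may use an extra random number. For any $Q$, factorise
\begin{equation}
C(o)-B(o)B(o)\dg=\sum_{l=1}^{d^2}\kket{D_l(o)}\bbra{D_l(o)} .
\end{equation}
Let $\zeta$ be a uniformly random $(d^2+1)$th root of unity, ostensibly independent of everything else, and set
\begin{equation}\label{eq:die}
M''(o,u,\zeta)=\bar M(o,u)+\sum_{l=1}^{d^2}\zeta^lD_l(o).
\end{equation}
This is analogous to the added noise in the classical estimators of Ref.~\cite{FMM21}.

\result{3}\emph{For every $\Dt$ and every unravelling of Bob's channels,
\begin{equation}\label{eq:marg}
\E[M'\rho M'^\dagger|o]=\E[M''\rho M''^\dagger|o]=\cK_o\rho .
\end{equation}
Both schemes satisfy Eqs.~\eqref{eq:two} and~\eqref{eq:fid}. The bounds~\eqref{eq:ra} and~\eqref{eq:rb} hold when the $g_\alpha$ span the states with fewer than $q$ photons of the retained modes other than Alice's flat modes.}

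\medskip
For $M'$, the algebra of Sec.~\ref{sec:con} applies for each $o$, and averaging Eq.~\eqref{eq:cross} over $o$ gives $\mathcal T\succeq\cM$ as before. For $M''$, the powers $\zeta^l$ are orthonormal and have zero mean. The conditional Choi matrix is therefore $BB\dg+(C-BB\dg)=C$, and the cross map equals $\cM$. Finally, the functions of $o$ multiplied by the $g_\alpha$ span a space containing the one used in Result 2, so $\delta_n$ is no larger than it was there.

Equation~\eqref{eq:marg} is the requirement that motivated Ref.~\cite{GW20}, now met without error. Averaging the pure trajectories at fixed $o_1,\dots,o_n$ gives $\cK_{o_n}\cdots\cK_{o_1}\rho_0$. Hence Alice's filtered state, and the joint distribution of all her binned results, are exactly those of the continuous process.

\subsection{Analytical tests}

\emph{The factor two is optimal.} Take a qubit with $H=\Omega\sigma_x/2$, $\Omega\ne0$, and one homodyne channel $c=\sigma_z$. Let $\psi_0$ be maximally entangled with an ancilla, and let $n=1$. The mean-square error is then the sum of those of the four Pauli components of the measurement operator. Call the $\sigma_y$ component $m_y$.

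The exponential in Eq.~\eqref{eq:Km} lies in the span of $1$, $\sigma_x$ and $\sigma_z$. Thus $m_y$ is orthogonal to every function of $I$. Any $M'(I)$ satisfying Eq.~\eqref{eq:exact} has the same Choi matrix as $M$, so $\E|m_y'|^2=\E|m_y|^2$. Its error is therefore at least $2\E|m_y|^2$.

The one-photon amplitude is $e^{-\Dt/2}(\sigma_z\cos\theta-\sigma_y\sin\theta)$, with $\theta=\Omega(\Dt-2t_1)/2$. Integrating over $t_1$ gives
\begin{equation}
\E|m_y|^2\ge\tfrac1{12}\Omega^2(\Dt)^3-O((\Dt)^4).
\end{equation}
On the other hand $\cL\dg\sigma_z=\Omega\sigma_y$, so Eq.~\eqref{eq:ra} with $q\ge4$ gives $\delta_1\le\frac1{12}\Omega^2(\Dt)^3+O((\Dt)^4)$. Every exact scheme thus has error at least $[2-O(\Dt)]\delta_1$. This also shows that the constant $1/12$ in Eq.~\eqref{eq:ra} is attained.

\emph{The driven, damped atom.} The model of Ref.~\cite{GW20} has $H=\Omega\sigma_x/2$ with $\Omega>0$, $b=\sqrt{\eta\Upsilon}\,\sigma_-$ and $c=\sqrt{(1-\eta)\Upsilon}\,\sigma_-$. Repeated commutators of $\sigma_-$ with $G$ span the traceless matrices. The zero- and one-photon amplitudes therefore span all $2\times2$ matrices, and $r=4$. For purely homodyne detection, a cubic polynomial in $I$ is thus both sufficient and necessary for Eq.~\eqref{eq:exact}.

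For any $\eta$ the channels commute, and $\cL\dg\sigma_-=(i\Omega\sigma_z-\Upsilon\sigma_-)/2$. Equation~\eqref{eq:ra} becomes
\begin{equation}
\delta_n\le\tfrac1{48}T\Upsilon(\Omega+\Upsilon)^2(\Dt)^2+\tau_n .
\end{equation}
With $q=4$ and the values $\Upsilon=1$, $\Omega=3$, $T=5$, $\Dt=5\times10^{-3}$ used in Ref.~\cite{GW20}, the mean infidelity with the continuously conditioned state is below $8.4\times10^{-5}$.

\section{Application: Quantum State Smoothing}\label{sec:qss}

\subsection{The smoothed state for a binned record}

The smoothed state~\cite{GW15} at time $t=k\Dt$ is Alice's expectation of the true state, given her results both before and after $t$. With $\mathbf o=(o_1,\dots,o_n)$ it is
\begin{equation}
\rho_{\rm S}=\E_{\rm act}[\psi_k\psi_k\dg|\mathbf o],
\end{equation}
where $\psi_k$ is conditioned on the complete continuous records up to $t$.

Define the effects $\hat E_n=1$ and $\hat E_{k-1}=\cK_{o_k}\dg\hat E_k$. The density of $\mathbf o$ relative to the ostensible distribution is $\wp(\mathbf o)=\langle\psi_0|\hat E_0|\psi_0\rangle$, and Bayes' rule gives
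\begin{equation}\label{eq:rhoS}
\wp(\mathbf o)\rho_{\rm S}=\E\big[\langle\tilde\psi_k|\hat E_k|\tilde\psi_k\rangle\,\psi_k\psi_k\dg\,\big|\,\mathbf o\big].
\end{equation}
Let $\rho''_{\rm S}$ be the smoothed state of the scheme~\eqref{eq:die}. By Eq.~\eqref{eq:marg} it obeys Eq.~\eqref{eq:rhoS} with $\tilde\psi''_k$ in place of $\tilde\psi_k$, and with the same $\hat E_k$ and $\wp$.

\subsection{Sampling the possible true states}

In Ref.~\cite{GW20}, Eq.~\eqref{eq:rhoS} is evaluated with weighted ostensible records, and the effective number of samples decays in time. The exactness of Eq.~\eqref{eq:marg} lets us dispense with the weights.

First compute the effects backwards. Then, given the state $\psi$ before step $k$, draw $(u_k,\zeta_k)$ from the ostensible distribution multiplied by
\begin{equation}\label{eq:doob}
\frac{\langle\psi|M''^\dagger_k\hat E_kM''_k|\psi\rangle}{\langle\psi|\hat E_{k-1}|\psi\rangle},
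\end{equation}
and apply $M''_k$. This is a Doob transform, a device already used for quantum trajectories~\cite{GL10}. The role of the effect as a backward message is discussed in Ref.~\cite{Kap26}, where smoothing is done with particle methods.

By Eq.~\eqref{eq:marg}, the distribution~\eqref{eq:doob} is exactly normalised. The product of its first $k$ factors telescopes to $\langle\tilde\psi''_k|\hat E_k|\tilde\psi''_k\rangle/\wp(\mathbf o)$, which is the weight in Eq.~\eqref{eq:rhoS}. Each run therefore yields a pure state with mean $\rho''_{\rm S}$. The average of $N_{\rm s}$ independent runs has mean-square Hilbert--Schmidt error $(1-\Tr[\rho''^{\,2}_{\rm S}])/N_{\rm s}$, however long the record is.

\subsection{Accuracy of the smoothed state}

Let $u$ be Bob's binned currents or counts, and let the $g_\alpha$ be his flat-mode states with fewer than $q$ photons. A single trajectory has root-mean-square error $\sqrt{2\delta_k}$. The smoothed state is more accurate than this.

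\result{4}\emph{For every $d$, every $\Dt$ and all $k\le n$,
\begin{equation}\label{eq:bias}
\E_{\rm act}\|\rho_{\rm S}-\rho''_{\rm S}\|_1\le14\,\delta_k+4\sqrt{\tau_k}.
\end{equation}
For commuting channels and $q\ge5$ this is $O((t+\sqrt t)(\Dt)^2)$, uniformly in $T$.}

\medskip
To prove it, define $\Theta(\psi)=(\psi\psi\dg)^{\otimes2}/\|\psi\|^2$, with $\Theta(0)=0$. Equation~\eqref{eq:rhoS} gives
\begin{align}
\wp(\mathbf o)(\rho_{\rm S}-\rho''_{\rm S})&=\Tr_2[(1\otimes\hat E_k)W],\\
W&=\E[\Theta(\tilde\psi_k)-\Theta(\tilde\psi''_k)\,|\,o_1,\dots,o_k].\nonumber
\end{align}
The effect $\hat E_k$ depends only on the later results, and its ostensible mean is $1$. It thus defines a measurement on the second copy, which cannot increase the trace norm. The left side of Eq.~\eqref{eq:bias} is therefore at most $\E\|W\|_1$.

Next we differentiate $\Theta$ along a line $\psi+s\chi=\ell e$, where $\ell>0$, $\|e\|=1$ and dots denote $s$-derivatives. We have
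\begin{equation}
\|\chi\|^2=\dot\ell^2+\ell^2\|\dot e\|^2,\qquad \ddot\ell e+2\dot\ell\dot e+\ell\ddot e=0 .
\end{equation}
The real part of the inner product of the second relation with $e$ gives $\ddot\ell=\ell\|\dot e\|^2$. Write $\Theta=vv\dg$ with $v=\ell\,e\otimes e$. Then
\begin{align}
\|\dot v\|^2&\le\dot\ell^2+4\ell^2\|\dot e\|^2,\\
\ddot v&=-\ddot\ell\,e\otimes e+2\ell\,\dot e\otimes\dot e ,
\end{align}
so that $\|\ddot v\|\le3\ell\|\dot e\|^2$. It follows that
\begin{align}
\|\dot\Theta\|_1&\le2\ell\|\dot v\|\le4\ell\|\chi\|,\label{eq:d1}\\
\|\ddot\Theta\|_1&\le2\ell\|\ddot v\|+2\|\dot v\|^2\le14\|\chi\|^2 .\label{eq:d2}
\end{align}
The first-order Taylor remainder of $\Theta$ is thus at most $7\|\chi\|^2$. By continuity this also holds on lines through the origin.

Let $\varphi_k$ be the conditional expectation of $\tilde\psi_k$ given all the $o$ and $u$. We compare $\Theta$ in turn at $\tilde\psi_k$, $\varphi_k$, $\bar\psi_k$ and $\tilde\psi''_k$.

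First, expand $\Theta(\tilde\psi_k)$ about $\varphi_k$. The linear term has zero conditional mean, and $\E\|\tilde\psi_k-\varphi_k\|^2\le\delta_k$. This step contributes at most $7\delta_k$ to $\E\|W\|_1$.

Second, $\varphi_k$ is the projection of $\tilde\psi_k$ onto all states of the flat modes. It differs from $\bar\psi_k$ only by components with $q$ or more photons in some bin. Equation~\eqref{eq:tail} gives $\E\|\varphi_k-\bar\psi_k\|^2\le\tau_k$. Both vectors have mean-square norm at most one, so by Eq.~\eqref{eq:d1} and the Cauchy--Schwarz inequality this step contributes at most $4\sqrt{\tau_k}$.

Third, averaging $\tilde\psi''_k$ over the variables $\zeta$ gives $\bar\psi_k$. Hence $\E\|\tilde\psi''_k-\bar\psi_k\|^2=1-\E\|\bar\psi_k\|^2=\delta_k$. Expanding about $\bar\psi_k$, the linear term again vanishes, and this step contributes at most $7\delta_k$. The three contributions add up to Eq.~\eqref{eq:bias}, and the stated order follows from Eq.~\eqref{eq:ra}.

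If all channels are homodyned and commute, $u$ may also include the linearly weighted integral of every current, Alice's included. Then $\varphi_k$ is the projection onto the two retained modes of each channel, and the proof is unchanged. With Eq.~\eqref{eq:rb} and $q\ge7$, the bias falls to $O((t+\sqrt t)(\Dt)^3)$, although Alice still supplies only her binned current.

\section{Conclusions}

We have constructed purity-preserving measurement operators for which completeness, the master equation and the equivalence of unravellings hold exactly at any time step. They need no more functions of the record than the Kraus rank requires. Their trajectories are within a sharp factor of two of the least possible mean-square error, and can be made accurate to any order. Under partial observation they reproduce the observer's filter exactly, and they give the smoothed state from unweighted samples with an explicit bound on the bias.

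The method has two limitations. It decomposes $d^2\times d^2$ matrices, once for a fully observed system and once for each value of $o$ otherwise, so it is suited to small and moderate systems. Also, the optimality in Result 1 concerns the unnormalised state; for the infidelity we have proved only an upper bound.

\end{document}
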